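\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Unit roots via fibre powers]{The unit root of a unit root $L$-function via fibre powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haessig and Sperber conjectured that the unit root of the $\kappa$-th unit root $L$-function of a family of toric exponential sums is the $\kappa$-th power of a product of $\mathcal A$-hypergeometric values. Yang and Zhang stated this as a theorem for all families. We show that the statement is false in that generality, a counterexample being $\Lambda+\Lambda^{-1}+X$. We then give a short proof of a corrected formula, valid for every family and every $\kappa\in\mathbb Z_p$. The conjectured formula follows under a condition on the support, which holds for all families polynomial in the parameters. Every support violating the condition carries counterexamples. The proof uses only the classical Dwork trace formula, applied to the fibre powers of the family.

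\medskip
\noindent{\bf Key words:} unit root, $L$-function, fibre power, hypergeometric function.

\medskip
\noindent{\bf Mathematics Subject Classification:} 11T23, 11S40.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^a$. Take $\pi\in\mathbb C_p$ with $\pi^{p-1}=-p$, and let $\zeta_p$ be the primitive $p$-th root of unity with $\zeta_p\equiv1+\pi \pmod{\pi^2}$. A Laurent polynomial $h$ in $N$ variables over $\mathbb F_q$ has exponential sums and an $L$-function
$$S_m(h)=\sum_{z\in(\mathbb F_{q^m}^*)^N}\zeta_p^{\Tr_{\mathbb F_{q^m}/\mathbb F_p}h(z)},\qquad
L(h,T)=\exp\Big(\sum_{m\ge1}S_m(h)\frac{T^m}{m}\Big).$$
A \emph{unit root} is a reciprocal zero or pole of $p$-adic absolute value $1$. Hypergeometric formulas for unit roots were found by Dwork for the Legendre family \cite{Dw69} and for Kloosterman sums \cite{Dw74}, and by Sperber \cite{Sp} for Kloosterman sums in several variables. Adolphson and Sperber \cite{AS} gave such a formula for arbitrary $h$. There is exactly one unit root, it is a reciprocal zero of $L(h,T)^{(-1)^{N+1}}$, and it is a $1$-unit.

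Now consider a family
$$f(\Lambda,X)=\sum_{(r,u)\in A}a_{r,u}\Lambda^rX^u\in\mathbb F_q[\Lambda_1^\pm,\dots,\Lambda_s^\pm,X_1^\pm,\dots,X_n^\pm]$$
with support $A\subset\mathbb Z^{s+n}$. For a closed point $\lambda$ of $\mathbb G_m^s/\mathbb F_q$ of degree $d(\lambda)$, we regard $f(\lambda,X)$ as a Laurent polynomial over $\mathbb F_{q^{d(\lambda)}}$ and write $\pi_0(\lambda)$ for the unit root of its $L$-function. For $\kappa\in\mathbb Z_p$, put
$$L_{unit}(f,\kappa,T)=\prod_{\lambda\in|\mathbb G_m^s/\mathbb F_q|}\frac1{1-\pi_0(\lambda)^\kappa T^{d(\lambda)}}.$$
This function is $p$-adic meromorphic, as conjectured by Dwork \cite{Dw73} and proved by Wan \cite{W99,W00a,W00b}. We shall not need that theorem.

Introduce variables $Y=(Y_{r,u})_{(r,u)\in A}$ and write
$$\exp\Big(\pi\sum_{(r,u)\in A}Y_{r,u}\Lambda^rX^u\Big)=\sum_{r,u}g_{r,u}(Y)\Lambda^rX^u,\qquad G(Y)=\frac{g_{0,0}(Y)}{g_{0,0}(Y^p)}.$$
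The series $G$ converges on the closed unit polydisk \cite{AS}. Let $\hat a=(\hat a_{r,u})$ be the vector of Teichm\"uller lifts of the coefficients of $f$. The following conjecture of Haessig and Sperber \cite{HS} is given in the formulation of \cite{YZ}.

\begin{conjecture}\label{conj}
For all $f$ and $\kappa$, the only unit root of $L_{unit}(f,\kappa,T)$ is
\begin{equation}\label{old}
\big(G(\hat a)G(\hat a^p)\cdots G(\hat a^{p^{a-1}})\big)^\kappa .
\end{equation}
\end{conjecture}

It is stated as a theorem in \cite[Theorem 1.1]{HS} under a lower deformation hypothesis, and by Yang and Zhang \cite[Theorem 1.1]{YZ} with no hypothesis. Both papers work with infinite symmetric powers, as developed in \cite{H}, and with a dual theory for them. However, the statement cannot be proved at that strength, because it is false.

\begin{example}\label{ex}
Let $q=p$ and $f=\Lambda+\Lambda^{-1}+X$. Put $\chi(\lambda)=\zeta_p^{\Tr_{\mathbb F_p(\lambda)/\mathbb F_p}(\lambda+\lambda^{-1})}$. Then $S_m(f(\lambda,X))=-\chi(\lambda)^m$, so $\pi_0(\lambda)=\chi(\lambda)$ is a $p$-th root of unity. Hence
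$$L_{unit}(f,1,T)=L(\Lambda+\Lambda^{-1},T),\qquad L_{unit}(f,p,T)=\frac{1-T}{1-pT}.$$
The first function is the $L$-function of a Kloosterman sum. It is a quadratic polynomial whose reciprocal roots have complex absolute value $\sqrt p$ \cite{We}; for $p=2$ it is $1+T+2T^2$. Conjecture \ref{conj} with $\kappa=1$ says that $G(\hat a)$ is one of these reciprocal roots. With $\kappa=p$ it says that $G(\hat a)^p=1$. The two assertions are incompatible.
\end{example}

The remedy is to take the $\kappa$-th power \emph{before} extracting the constant term in $\Lambda$. Put $g(Y,\Lambda)=\sum_rg_{r,0}(Y)\Lambda^r$. This is a power series in $Y$ with constant term $1$, whose coefficients are Laurent polynomials in $\Lambda$. Thus $g^\kappa$ is defined by the binomial series, and we set
$$J_\kappa(Y)=\text{the coefficient of $\Lambda^0$ in }g(Y,\Lambda)^\kappa,\qquad G_\kappa(Y)=\frac{J_\kappa(Y)}{J_\kappa(Y^p)}.$$
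Note that $J_1=g_{0,0}$ and $G_1=G$. For an integer vector $v$, let $|v|=\max_i|v_i|$. Fix an integer $\omega\ge1$ with $|v|\le\omega$ for all $v\in A$, and put $\varepsilon=(p-1)^2/(p^2\omega)$.

\begin{theorem}\label{main}
For every $f$ and every $\kappa\in\mathbb Z_p$, the series $G_\kappa$ converges on the closed unit polydisk, and $L_{unit}(f,\kappa,T)$ has exactly one unit root, namely
$$\rho_\kappa=G_\kappa(\hat a)G_\kappa(\hat a^p)\cdots G_\kappa(\hat a^{p^{a-1}}).$$
More precisely, $L_{unit}(f,\kappa,T)^{(-1)^{s+1}}/(1-\rho_\kappa T)$ converges and has no zero on $|T|_p<q^\varepsilon$.
\end{theorem}

This determines the supports for which the original formula is valid. Let
$$\Gamma=\{r\in\mathbb Z^s:(r,0)\text{ is a $\mathbb Z_{\ge0}$-linear combination of elements of }A\}.$$

\begin{theorem}\label{range}
{\rm(i)} If $\Gamma\cap(-\Gamma)=\{0\}$, or if $\kappa\in\{0,1\}$, then \eqref{old} is the only unit root of $L_{unit}(f,\kappa,T)$.

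{\rm(ii)} Suppose that $\Gamma\cap(-\Gamma)\ne\{0\}$, and let $\kappa\ge2$ be an integer. For all sufficiently large $p$, the number \eqref{old} is not the unit root for the family $f=\sum_{(r,u)\in A}\Lambda^rX^u$ over $\mathbb F_p$.
\end{theorem}

Part (i) covers every $f$ that is polynomial in $\Lambda$. For the Kloosterman family $X_1+\dots+X_n+\Lambda/(X_1\cdots X_n)$ we have $g_{0,0}=1$, and we recover the unit root $1$ found in \cite{YZ23}. Part (ii) applies to $X^2+X^{-2}+\Lambda X+\Lambda^{-1}X^{-1}$, for which $\pm2\in\Gamma$. This family satisfies the lower deformation hypothesis, so \cite[Theorem 1.1]{HS}, as stated in the arXiv version, needs the same correction.

The idea of the proof is that, for a positive integer $k$, the function $L_{unit}(f,k,T)$ has the same unit root as the ordinary $L$-function of the fibre power
\begin{equation}\label{fk}
f_k=f(\Lambda,X^{(1)})+\dots+f(\Lambda,X^{(k)}),
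\end{equation}
a Laurent polynomial in $s+kn$ variables. The exponents of $f_k$ are bounded independently of $k$, which allows us to let $k$ tend to $\kappa$.

Computing moments by fibre powers is a classical device, and approximating $\kappa$ by positive integers comes from Wan \cite{W99}. Section 2 is a condensed and uniform version of the argument of Adolphson and Sperber \cite{AS}, to whom the eigenvector and the contraction used there are due; see also \cite{BV} for a related contraction argument. As in \cite{YZ}, we measure exponents by a norm instead of a polyhedral weight. The proofs of Theorems \ref{main} and \ref{range} quote only the basic properties of Dwork's splitting function and of Fredholm determinants.

Section 2 treats a single exponential sum, with estimates independent of the number of variables. Section 3 applies this to fibre powers and proves Theorem \ref{main}. Section 4 compares the two formulas, proves Theorem \ref{range}, and locates the step of \cite{YZ} that fails.

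\section{The exponential sums}

Let $R$ be the ring of integers of $\mathbb C_p$. Choose $\tilde\pi\in R$ with $\ord_p\tilde\pi=(p-1)/(p^2\omega)$, so that $\ord_p\tilde\pi^{p-1}=\varepsilon$. Define
$$\mathcal U_q=\Big\{1+\sum_{m\ge1}c_mT^m:\ |c_m|_p\le q^{-\varepsilon m}\text{ for all }m\Big\}.$$
This is a multiplicative group, closed under coefficientwise limits. Its elements converge and have no zero on $|T|_p<q^\varepsilon$. If $U(T)\in\mathcal U_{q^d}$, then $U(T^d)\in\mathcal U_q$.

We recall two properties of Dwork's splitting function $\Theta(t)=\exp\pi(t-t^p)=\sum\theta_it^i$ \cite[\S4]{Dw62}:
\begin{equation}\label{theta}
\ord_p\theta_i\ge\frac{(p-1)i}{p^2},\qquad
\prod_{i=0}^{m-1}\Theta(\hat x^{p^i})=\zeta_p^{\Tr_{\mathbb F_{p^m}/\mathbb F_p}x}\quad(x\in\mathbb F_{p^m}).
\end{equation}

Throughout this section,
$$h(Z)=\sum_{j=1}^My_jZ^{b_j}\in\mathbb F_q[Z_1^\pm,\dots,Z_N^\pm],\qquad |b_j|\le\omega,$$
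where the $b_j$ need not be distinct. Let $Y=(Y_1,\dots,Y_M)$, and give $\mathcal K=R[[Y]]$ the sup-norm on coefficients. Let $\mathcal K_0$ be the closed subring of series whose coefficients tend to $0$. Its elements can be evaluated on $R^M$.

\subsection{Analytic continuation}
In $R[Z^\pm][[Y]]$, write
\begin{align*}
E(Y,Z)&=\prod_j\exp(\pi Y_jZ^{b_j})=\sum_{v\in\mathbb Z^N}E_v(Y)Z^v,\\
H(Y,Z)&=\prod_j\Theta(Y_jZ^{b_j})=\sum_{v\in\mathbb Z^N}H_v(Y)Z^v.
\end{align*}
Since $\pi^i/i!\in\pi R$ for $i\ge1$, we have $E\equiv1\pmod\pi$. In particular $E_0$ is a unit of $\mathcal K$. For $v,w\in\mathbb Z^N$, put
$$\mathcal F(Y)=\frac{E_0(Y)}{E_0(Y^p)},\qquad
\eta_w=\tilde\pi^{|w|}\frac{E_{-w}}{E_0},\qquad
B_{v,w}=\tilde\pi^{|w|-|v|}H_{pv-w}.$$
Thus $\mathcal F\in1+\pi\mathcal K$, $\eta_w\in\mathcal K$ and $\eta_0=1$.

A monomial of degree $e$ in $Y$ can occur in $H_v$ only if $\omega e\ge|v|$, and by \eqref{theta} its coefficient is divisible by $\tilde\pi^{\omega e}$. Hence $H_v\in\tilde\pi^{|v|}\mathcal K_0$. As $|pv-w|+|w|\ge p|v|$, we get
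\begin{equation}\label{rows}
B_{v,w}\in\tilde\pi^{(p-1)|v|}\mathcal K_0.
\end{equation}
Next, compare the coefficients of $Z^{-w}$ in $E(Y,Z)=H(Y,Z)E(Y^p,Z^p)$ and multiply by $\tilde\pi^{|w|}/E_0(Y^p)$. This gives
\begin{equation}\label{eigen}
\mathcal F(Y)\,\eta_w(Y)=\sum_{v\in\mathbb Z^N}\eta_v(Y^p)B_{v,w}(Y),
\end{equation}
and the sum converges in norm by \eqref{rows}.

\begin{lemma}\label{cont}
The series $\mathcal F$ and all the series $\eta_w$ lie in $\mathcal K_0$.
\end{lemma}

\begin{proof}
The rings $\mathcal P_j=R[Y]+\tilde\pi^j\mathcal K$ are stable under $Y\mapsto Y^p$, and their intersection is $\mathcal K_0$. We show by induction that $\mathcal F$ and all $\eta_w$ lie in $\mathcal P_j$. This is clear for $j=0$. Assume it for $j$.

On the right of \eqref{eigen}, the term $v=0$ is $B_{0,w}\in\mathcal K_0$. By \eqref{rows}, every other term lies in $\tilde\pi\mathcal P_j\subset\mathcal P_{j+1}$, and the sum of the terms with $|v|>j$ lies in $\tilde\pi^{j+1}\mathcal K$. So $\mathcal F\eta_w\in\mathcal P_{j+1}$ for all $w$. Taking $w=0$ gives $\mathcal F\in\mathcal P_{j+1}$. Since $\mathcal F\equiv1\pmod\pi$, we also have $\mathcal F^{-1}=\sum_{i\ge0}(1-\mathcal F)^i\in\mathcal P_{j+1}$. Hence $\eta_w\in\mathcal P_{j+1}$.
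\end{proof}

\subsection{Frobenius}
We use the following facts from \cite{Se}. An operator $\alpha$ is completely continuous if its matrix in an orthonormal basis is bounded and the sup-norms of its rows tend to $0$. It then has a Fredholm determinant $\det(1-T\alpha)=\exp(-\sum_m\Tr(\alpha^m)T^m/m)$. The coefficient of $(-T)^m$ in this series is the sum of the principal $m\times m$ minors, computed in any orthonormal basis.

The next result is \cite[Theorem 1.3]{AS}, together with a bound that does not depend on $N$ or $M$.

\begin{theorem}\label{single}
Let $\hat y$ be the Teichm\"uller lift of $(y_1,\dots,y_M)$, and let $\rho(h)$ be the $1$-unit $\prod_{i=0}^{a-1}\mathcal F(\hat y^{p^i})$. Then
$$L(h,T)^{(-1)^{N+1}}\in(1-\rho(h)T)\,\mathcal U_q.$$
\end{theorem}

\begin{proof}
Let $V$ be the Banach space over $\mathbb C_p$ with orthonormal basis $e_v=\tilde\pi^{|v|}Z^v$, $v\in\mathbb Z^N$. Let $\psi(\sum c_vZ^v)=\sum c_{pv}Z^v$. The map $\alpha_i=\psi\circ H(\hat y^{p^i},Z)$ sends $e_w$ to $\sum_vB_{v,w}(\hat y^{p^i})e_v$. By \eqref{rows}, it is a completely continuous operator on $V$ of norm at most $1$. Put $\alpha=\alpha_{a-1}\cdots\alpha_0$.

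We first recall Dwork's trace formula. We have $\alpha^m=\psi^{am}\circ\Phi$, where $\Phi=\prod_{i=0}^{am-1}H(\hat y^{p^i},Z^{p^i})=\sum\Phi_vZ^v$. By \eqref{theta},
$$S_m(h)=\sum_{z\in(\mathbb F_{q^m}^*)^N}\Phi(\hat z)=(q^m-1)^N\sum_v\Phi_{(q^m-1)v}=(q^m-1)^N\Tr(\alpha^m).$$
Equivalently,
$$L(h,T)^{(-1)^{N+1}}=\prod_{j=0}^N\det(1-q^jT\alpha)^{(-1)^j\binom Nj}.$$
As $\varepsilon\le1$, the factors with $j\ge1$ lie in $\mathcal U_q$. It remains to treat $\det(1-T\alpha)$.

By Lemma \ref{cont}, we may define linear forms $\ell_i$ on $V$ by $\ell_i(e_w)=\eta_w(\hat y^{p^i})$. They have norm $1$ and satisfy $\ell_i(e_0)=1$ and $\ell_a=\ell_0$. Evaluating \eqref{eigen} at $\hat y^{p^i}$ gives
$$\ell_{i+1}\circ\alpha_i=\mathcal F(\hat y^{p^i})\,\ell_i.$$
Therefore $\ell_0\circ\alpha=\rho(h)\ell_0$, and $\alpha_i$ maps $\ker\ell_i$ into $\ker\ell_{i+1}$.

An element $\sum c_ve_v$ of $\ker\ell_{i+1}$ satisfies $c_0=-\sum_{v\ne0}c_v\ell_{i+1}(e_v)$, so its norm is $\max_{v\ne0}|c_v|_p$. The rows $v\neq0$ of the matrix of $\alpha_i$ are divisible by $\tilde\pi^{p-1}$. Hence $\alpha_i$ has norm at most $p^{-\varepsilon}$ on $\ker\ell_i$, and $\alpha$ has norm at most $q^{-\varepsilon}$ on $\ker\ell_0$.

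The vectors $e_v-\ell_0(e_v)e_0$, $v\ne0$, form an orthonormal basis of $\ker\ell_0$, and together with $e_0$ they form one of $V$. In this basis $\alpha$ is block triangular, so
$$\det(1-T\alpha)=(1-\rho(h)T)\det(1-T\alpha\mid\ker\ell_0).$$
The last factor lies in $\mathcal U_q$ by the norm bound.
\end{proof}

\section{Family of exponential sums}

We return to $f(\Lambda,X)$. The rings $\mathcal K$ and $\mathcal K_0$ now refer to the variables $Y=(Y_{r,u})$.

\subsection{Fibre powers}

\begin{lemma}\label{integer}
For every integer $k\ge1$, we have $G_k\in\mathcal K_0$ and
$$L_{unit}(f,k,T)^{(-1)^{s+1}}\in(1-\rho_kT)\,\mathcal U_q.$$
\end{lemma}

\begin{proof}
Regard the polynomial $f_k$ of \eqref{fk}, and each of its fibres $f_k(\lambda,\cdot)$, as a sum of monomials indexed by $k$ copies of $A$. All their exponents have norm at most $\omega$. So Section 2 applies to them with the same $\varepsilon$, and with $k$ sets of coefficient variables $Y^{(1)},\dots,Y^{(k)}$.

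For $h=f_k$, taking constant terms first in $X^{(1)},\dots,X^{(k)}$ shows that $E_0$ is the coefficient of $\Lambda^0$ in $\prod_{i=1}^kg(Y^{(i)},\Lambda)$. The substitution $Y^{(1)}=\dots=Y^{(k)}=Y$ therefore turns $E_0$ into $J_k$ and $\mathcal F$ into $G_k$. By Lemma \ref{cont} and Theorem \ref{single}, we have $G_k\in\mathcal K_0$ and
\begin{equation}\label{total}
L(f_k,T)^{(-1)^{s+kn+1}}\in(1-\rho_kT)\,\mathcal U_q.
\end{equation}

The fibre $h=f_k(\lambda,\cdot)$ is a sum of $k$ copies of $f(\lambda,X)$ in disjoint sets of variables. Its series $E_0$ is the product of the corresponding $k$ series, so $\rho(h)=\pi_0(\lambda)^k$. Theorem \ref{single} over $\mathbb F_{q^{d(\lambda)}}$ gives
$$L\big(f_k(\lambda,\cdot),T^{d(\lambda)}\big)^{(-1)^{kn+1}}\in\big(1-\pi_0(\lambda)^kT^{d(\lambda)}\big)\,\mathcal U_q.$$
Grouping the terms of $S_m(f_k)$ by the closed point $\lambda$ shows that $L(f_k,T)=\prod_\lambda L(f_k(\lambda,\cdot),T^{d(\lambda)})$. Taking the product over $\lambda$, which converges $T$-adically, we obtain
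\begin{equation}\label{fibres}
L(f_k,T)^{(-1)^{kn+1}}\in L_{unit}(f,k,T)^{-1}\,\mathcal U_q.
\end{equation}
Now raise \eqref{fibres} to the power $(-1)^s$ and compare with \eqref{total}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ run through a sequence of positive integers tending $p$-adically to $\kappa$. We have $g-1\in\pi R[\Lambda^\pm][[Y]]$ and
$$g^\kappa=\sum_{l\ge0}\binom\kappa l(g-1)^l.$$
Each $\binom\kappa l$ is a continuous function $\mathbb Z_p\to\mathbb Z_p$, and the $l$-th term is divisible by $\pi^l$. Hence $J_k\to J_\kappa$ in norm. All these series lie in $1+\pi\mathcal K$, so $G_k\to G_\kappa$ in norm as well. Since $\mathcal K_0$ is closed, Lemma \ref{integer} gives $G_\kappa\in\mathcal K_0$. It follows that $\rho_k\to\rho_\kappa$, and that $\rho_\kappa$ is a $1$-unit.

Each coefficient of $L_{unit}(f,\kappa,T)^{\pm1}$ is a fixed polynomial in finitely many of the $\pi_0(\lambda)^\kappa$, and so is continuous in $\kappa$. Thus
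$$\frac{L_{unit}(f,\kappa,T)^{(-1)^{s+1}}}{1-\rho_\kappa T}=\lim_{k\to\kappa}\frac{L_{unit}(f,k,T)^{(-1)^{s+1}}}{1-\rho_kT}$$
coefficientwise. By Lemma \ref{integer}, the limit lies in $\mathcal U_q$. This proves Theorem \ref{main}.
\end{proof}

\section{The conjectured unit root formula}

For $r\in\mathbb Z^s$, let
$$C_r(Y)=\sum_\nu\ \prod_{b\in A}\frac{Y_b^{\nu_b}}{\nu_b!},$$
where $\nu\in\mathbb Z_{\ge0}^A$ runs over the solutions of $\sum_b\nu_bb=(r,0)$. This series is independent of $p$, has nonnegative rational coefficients, and is nonzero exactly when $r\in\Gamma$. We have $g_{r,0}(Y)=C_r(\pi Y)$. So for every integer $k\ge1$,
\begin{equation}\label{diff}
J_k(Y)-J_1(Y)^k=D_k(\pi Y),\qquad D_k=\sum_{\substack{r_1+\dots+r_k=0\\ r_i\in\Gamma,\ \text{not all }0}}C_{r_1}\cdots C_{r_k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}(i)]
By Theorem \ref{main}, it suffices to show that $\rho_\kappa=\rho_1^\kappa$. This is clear for $\kappa=0,1$. Suppose that $\Gamma\cap(-\Gamma)=\{0\}$. If $r_1,\dots,r_k\in\Gamma$ have sum $0$, then $-r_i=\sum_{j\ne i}r_j\in\Gamma$, so every $r_i$ is $0$. Thus $D_k=0$, and $\rho_k=\rho_1^k$ for all $k\ge1$. Now let $k$ tend to $\kappa$.
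\end{proof}

For the second part we need the first terms of $\mathcal F$ when $p$ is large. Write $[\xi]_c$ for the part of a series $\xi(Y)$ of total degree at most $c$.

\begin{lemma}\label{trunc}
In the notation of Section 2, if $p-1\ge4\omega(c+1)$, then $\mathcal F\equiv[E_0]_c\pmod{\pi^{c+1}}$.
\end{lemma}

\begin{proof}
We have $c<p$ and $\ord_p\pi^{c+1}\le1/(4\omega)\le\varepsilon$. So \eqref{rows} and the case $w=0$ of \eqref{eigen} give $\mathcal F\equiv H_0\pmod{\pi^{c+1}}$. Consider a monomial of degree $e$ in $Y$. If $e<p$, its coefficients in $H_0$ and $E_0$ agree and are divisible by $\pi^e$, because $\theta_i=\pi^i/i!$ for $i<p$. If $e\ge p$, its coefficient in $H_0$ has order at least $(p-1)/p\ge\ord_p\pi^{c+1}$ by \eqref{theta}. Hence $H_0\equiv[E_0]_c\pmod{\pi^{c+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(ii)]
Write $k=\kappa$, and take $r\ne0$ with $\pm r\in\Gamma$. The sum $D_k$ contains the nonzero term $C_rC_{-r}C_0^{k-2}$, and no cancellation can occur. Let $P$ be the nonzero homogeneous part of $D_k$ of lowest degree, and let $c$ be its degree. Neither depends on $p$, and $P(1,\dots,1)$ is a positive rational number. Take $p$ so large that this number is a $p$-adic unit and $p-1\ge4\omega(c+1)$.

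Apply Lemma \ref{trunc} to $f_k$ and to $f$, identifying variables as in Lemma \ref{integer}. We get
$$G_k\equiv[J_k]_c,\qquad G^k\equiv([J_1]_c)^k\equiv[J_1^k]_c\pmod{\pi^{c+1}}.$$
The last congruence holds because $c<p$, so that the terms of degree $e$ in $[J_1]_c$, and hence in its powers, are divisible by $\pi^e$. By \eqref{diff},
$$G_k(Y)-G(Y)^k\equiv\pi^cP(Y)\pmod{\pi^{c+1}}.$$
Evaluating at $\hat a=(1,\dots,1)$ gives $\rho_k=G_k(\hat a)\ne G(\hat a)^k$.
\end{proof}

\begin{remark}
The step of \cite{YZ} that fails is Lemma 5.1. It asserts that the coefficients of the $\kappa$-th power of a certain series $\eta(Y,\Lambda,X)$ lie in $\mathcal K_0$. The coefficients of $\eta$ itself do. Those of its powers, however, are infinite sums of products, which converge $Y$-adically but need not converge in norm. In Example \ref{ex}, that series is $g/g_{0,0}$, and the constant coefficient of its $p$-th power is $\phi=J_p/J_1^p$. If $\phi$ were in $\mathcal K_0$, we would have $\rho_p/\rho_1^p=\phi(\hat a)/\phi(\hat a^p)=1$, which the example rules out.
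\end{remark}

\end{document}
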